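\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\bf Non-umbilic conformal infinities and\\ fractional Yamabe problems of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the symbol of the scattering operator of an asymptotically hyperbolic metric to second order in the second fundamental form. With it we extend the non-umbilic case of the fractional Yamabe problem, studied by Gonz\'alez--Qing and Kim--Musso--Wei for $\gamma\in(0,1)$, to the range $0<\gamma\le\frac n2-1$. We find the curvature threshold beyond which one point forces the $\gamma$-Yamabe constant below that of the sphere, and we show that both the threshold and the range are optimal. For $\gamma>1$ the minimizer is shown to be a smooth metric under the usual positivity assumptions on the operator and its Green's function.
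\end{abstract}

\section{Introduction}

In this paper, working with the symbol of the scattering operator instead of a degenerate extension problem, we carry the non-umbilic case of the fractional Yamabe problem of Gonz\'alez and Qing \cite{GQ} to operators of order higher than two, and we determine the curvature condition that it requires.

Let $(X^{n+1},g^+)$, $n\ge3$, be an asymptotically hyperbolic manifold with smooth compactification and conformal infinity $(M^n,[\hat h])$. Each representative $\hat h$ determines a geodesic defining function $\rho$, for which
$$
g^+=\rho^{-2}(d\rho^2+h_\rho),\qquad h_\rho=\hat h+2\rho\,\II+O(\rho^2)
$$
near $M$. We assume throughout that the mean curvature $H=\frac1n\mathrm{Tr}_{\hat h}\II$ vanishes. Then the non-umbilic points are those where $\II\ne0$, and the limit
$$
\sigma=\lim_{\rho\to0}\rho^{-2}\big(R[g^+]+n(n+1)\big)
$$
exists. A change of $\hat h$ multiplies $\sigma$ and $|\II|^2$ by the same positive function.

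We call $\gamma\in(0,\frac n2)$ \emph{admissible} if $\frac{n^2}4-\gamma^2$ is not an $L^2$-eigenvalue of $-\Delta_{g^+}$ and $2\gamma$ is not an odd integer. For such $\gamma$ the scattering operator $S$ of \cite{GZ} defines the conformal fractional Laplacian
$$
P_\gamma=d_\gamma\, S\big(\tfrac n2+\gamma\big),\qquad d_\gamma=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)},
$$
and the $\gamma$-Yamabe constant
\be\label{Lambda}
\Lambda_\gamma(M,[\hat h])=\inf_{0<w\in C^\infty(M)}\frac{\int_M wP_\gamma w\,dv_{\hat h}}{\|w\|^2_{L^{2^*}(M)}},\qquad 2^*=\frac{2n}{n-2\gamma}.
\ee
The $\gamma$-Yamabe problem asks for a smooth positive minimizer. Little is lost by leaving out the half-integers. The case $\gamma=\frac12$ corresponds to the boundary Yamabe problem, whose non-umbilic case is due to Escobar \cite{Es} and Marques \cite{Ma}. At $\gamma=\frac32,\frac52,\dots$ the family $P_\gamma$ has a pole whenever $\II\not\equiv0$, by Proposition \ref{symbol} below.

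For $\gamma\in(0,1)$ and $\lambda_1(-\Delta_{g^+})>\frac{n^2}4-\gamma^2$, the problem is solvable as soon as
\be\label{strict}
\Lambda_\gamma(M,[\hat h])<\Lambda_\gamma(S^n,[g_c]);
\ee
see \cite[Theorem 1.4]{GQ} and \cite{KMW}. Theorem 1.5 of \cite{GQ} asserts \eqref{strict} for $\gamma\in(0,1)$, under a numerical restriction on $(n,\gamma)$, when there is a non-umbilic point and
\be\label{GQcond}
R[g^+]-Ric[g^+](\rho\partial_\rho,\rho\partial_\rho)+n^2=o(\rho^2).
\ee
Kim, Musso and Wei \cite{KMW} proved \eqref{strict} for $n\ge4$ and $\gamma\in(0,1)$ when there is a non-umbilic point and
\be\label{KMWcond}
R[g^+]+n(n+1)=o(\rho^2).
\ee
Each of these conditions implies $H=0$. The first then says that $\sigma=-|\II|^2$, and the second that $\sigma=0$. Umbilic boundaries are treated, again for $\gamma<1$, in \cite{GW,KMW,MN}.

The existence results that we know for $\gamma>1$ concern locally conformally flat manifolds \cite{QR} or the intrinsic operators of integer order \cite{GM,HY,MV}, and the second fundamental form plays no part in them. Yet \eqref{KMWcond} is natural in every order, since it holds for the singular Yamabe metric of any compact manifold with boundary. The corresponding operators are the extrinsic conformal Laplacians of \cite{GoW,CMY}.

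We first record that the usual existence criterion persists in all orders. Its proof is standard.

\begin{thm}\label{thm1}
Let $\gamma$ be admissible. Then $\Lambda_\gamma(M,[\hat h])>-\infty$, and if \eqref{strict} holds, this value is attained by a nonnegative $w\in H^\gamma(M)$. If moreover $P_\gamma$ is a positive operator with positive Green's function, then $w$ is smooth and positive, so it solves the $\gamma$-Yamabe problem.
\end{thm}

To state the main result, put $\omega(\gamma)=\sum_{j\ge0}\big[(j+\frac12)^{-2}-(j+\frac12+\gamma)^{-2}\big]$ and
\be\label{c12}
c_1=\frac{\pi}{16}(1-4\gamma^2)\tan\pi\gamma,\qquad
c_2=\frac{\gamma(116\gamma^2-89)}{192}-\frac{(4\gamma^2-1)^2}{256}\,\omega(\gamma).
\ee
For $\gamma\le\frac n2-1$ we define $\kappa(n,\gamma)=1-B/A$, where
\be\label{AB}
A=\frac{3n(n-2)+4(1-\gamma^2)}{12n(n-1)},\qquad
B=\frac{4(1-\gamma^2)}{3n}+\frac{8(c_2-\Theta c_1^2)}{\gamma n(n+2)}.
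\ee
Here $\Theta=\Theta(n,\gamma)\in\big[1,\frac{n+2+2\gamma}{4\gamma}\big]$ is given by the quadratic minimization problem \eqref{Theta} on $\R^n$. It is not needed when $\gamma$ is an integer, because then $c_1=0$.

\begin{thm}\label{thm2}
Let $\gamma\le\frac n2-1$ be admissible. If
\be\label{threshold}
\sigma+\kappa(n,\gamma)\,|\II|^2>0\quad\text{at some point of }M,
\ee
then \eqref{strict} holds. Moreover $0<\kappa\le1$ for $\gamma<1$, $\kappa=1$ for $\gamma=1$, and $\kappa>1$ for $\gamma>1$.
\end{thm}

\begin{cor}\label{cor}
Suppose that $M$ has a non-umbilic point, and let $\gamma\le\frac n2-1$ be admissible. Assume either \eqref{KMWcond}, or \eqref{GQcond} and $\gamma>1$. Then \eqref{strict} holds and Theorem \ref{thm1} applies.
\end{cor}

Neither the constant nor the range of orders can be improved.

\begin{thm}\label{thm3}
Let $\gamma\in(0,\frac n2)$ and $k\in\R$ satisfy one of the following:
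\begin{enumerate}
\item $\gamma<\frac n2-1$, $2\gamma$ is not an odd integer, and $k>\kappa(n,\gamma)$;
\item $\gamma>\frac n2-1$, $2\gamma$ is not an odd integer, and $\gamma\ne1$;
\item $\gamma<1$ and $k=1$.
\end{enumerate}
Then there are asymptotically hyperbolic metrics on the ball, arbitrarily close to the hyperbolic one, with $H=0$, no umbilic point and $\sigma\equiv-k|\II|^2$, for which the infimum \eqref{Lambda} equals $\Lambda_\gamma(S^n,[g_c])$ and is not attained.
\end{thm}

\begin{remark}
By case 3, condition \eqref{GQcond} does not suffice when $\gamma<1$. So the curvature hypothesis of \cite[Theorem 1.5]{GQ} has to be modified, for instance to \eqref{KMWcond}. The discrepancy comes from Lemma 7.8 there, in which the normal Ricci curvature of $\rho^2g^+$ at the chosen point should be $-|\II|^2$ rather than $0$. By Corollary \ref{cor}, the original hypothesis does give \eqref{strict} for $1<\gamma\le\frac n2-1$.
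\end{remark}

Theorem \ref{thm2} needs no lower bound on the spectrum and no positivity. The positivity hypothesis of Theorem \ref{thm1} is the one used in \cite{MV}, and we do not remove it. We also leave open the borderline case in which the maximum of the left side of \eqref{threshold} is zero.

The difficulty for $\gamma>1$ is that the weight $\rho^{1-2\gamma}$ is not integrable, so that an extension of a test function no longer gives an upper bound for its energy. We have to compute the operator itself. The leading effect of a change in one Taylor coefficient of $h_\rho$ was found by Joshi and S\'a Barreto \cite{JS}. The new ingredient is the quadratic coefficient $c_2$.

Section 2 contains this computation. In Section 3 we recall the sharp Sobolev inequality and prove Theorem \ref{thm1}. In Section 4 we prove Theorem \ref{thm2} with a corrected bubble, an idea taken from \cite{Ma,KMW}. The examples of Theorem \ref{thm3} are constructed in Section 5.

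\section{Conformal fractional Laplacians and their symbols}

In this section we find the first three terms of the symbol of $P_\gamma$. We write
$$
\alpha=\tfrac n2-\gamma,\qquad a=1-2\gamma,\qquad \lambda=\tfrac{n^2}4-\gamma^2,\qquad L=-\Delta_{g^+}-\lambda .
$$
We use the following facts from \cite{MM,JS,GZ}. If $\lambda$ is not an eigenvalue, then $L$ is invertible on $L^2$, and $L^{-1}$ maps functions that vanish to infinite order on $M$ into $\rho^{\alpha+2\gamma}C^\infty(\bar X)$. If also $2\gamma\notin\mathbb N$, then for each $w\in C^\infty(M)$ the equation $Lu=0$ has a unique solution $u=\rho^\alpha(F+\rho^{2\gamma}G)$ with $F,G\in C^\infty(\bar X)$ and $F|_M=w$, and $Sw=G|_M$. The operators $P_\gamma$ are self-adjoint classical pseudo-differential operators with principal symbol $|\xi|_{\hat h}^{2\gamma}$, and they form a holomorphic family near each admissible $\gamma$. For integer $\gamma$, $P_\gamma$ is a differential operator, equal to a nonzero constant times the obstruction to solving for $F$ at order $\rho^{2\gamma}$.

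Write $y=\rho$ and $\tau=\frac12\log(\det h_y/\det\hat h)$. The Riccati and Gauss equations for the level sets of $y$ give
\begin{align*}
R[g^+]+n(n+1)&=2ny\tau_y+y^2\big(R[h_y]-2\tau_{yy}-\tau_y^2-\tfrac14|\partial_yh_y|^2\big),\\
Ric[g^+](y\partial_y,y\partial_y)+n&=y\tau_y-y^2\big(\tau_{yy}+\tfrac14|\partial_yh_y|^2\big).
\end{align*}
Since $\tau_y=nH$ on $M$, this justifies what we said about \eqref{GQcond} and \eqref{KMWcond}. With $H=0$ we have $\tau=\tau_2y^2+O(y^3)$ and
\be\label{sigma}
\sigma=R[\hat h]+4(n-1)\tau_2-|\II|^2 .
\ee
For $u=y^\alpha e^{-\tau/2}\varphi$, the equation $Lu=0$ becomes
\be\label{ext}
\varphi_{yy}+\frac ay\varphi_y+e^{\tau/2}\Delta_{h_y}(e^{-\tau/2}\varphi)+\big((n-2)\tau_2+O(y)\big)\varphi=0,
\ee
where the last coefficient is smooth. In particular
\be\label{P1}
P_1=-\Delta_{\hat h}+\tfrac{n-2}{4(n-1)}\big(R[\hat h]-\sigma-|\II|^2\big).
\ee

Assume for the moment that $2\gamma\notin\mathbb N$. Let $\mathcal K$ be the space of functions $F(y)+y^{2\gamma}G(y)$ with $F,G$ in the Schwartz class of $[0,\infty)$. For $\xi\ne0$ let
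$$
\mathcal B=\partial_y^2+\frac ay\partial_y-|\xi|^2_{\hat h}.
$$
Given $\psi\in\mathcal K$, the equation $\mathcal B\varphi=\psi$ has exactly one solution in $\mathcal K$ with prescribed $F(0)$. Indeed, it can be solved in formal series because $j(j\pm2\gamma)\ne0$ for $j\ge1$. The remaining error is removed by variation of parameters, and the decaying homogeneous solutions are the multiples of $y^\gamma K_\gamma(|\xi|_{\hat h}y)$.

In a chart of $M$ write
$$
h_y^{jk}\xi_j\xi_k=|\xi|^2_{\hat h}+by+ey^2+\cdots,\qquad
2ih_y^{jk}\xi_j\partial_k+i(\Delta_{h_y}x^j)\xi_j=\mathcal T_0+y\mathcal T_1+\cdots .
$$
We insert $e^{ix\cdot\xi}\sum_j\varphi_j(x,y,\xi)$ in \eqref{ext}, where $\varphi_j(x,y/t,t\xi)=t^{-j}\varphi_j(x,y,\xi)$. This gives a recursion which begins with
\be\label{rec}
\begin{split}
\mathcal B\varphi_0&=0,\qquad \mathcal B\varphi_1=(by-\mathcal T_0)\varphi_0,\\
\mathcal B\varphi_2&=(by-\mathcal T_0)\varphi_1+\big(ey^2-(n-2)\tau_2-y\mathcal T_1-\Delta_{\hat h}\big)\varphi_0 .
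\end{split}
\ee
It has a unique solution $\varphi_j=F_j+y^{2\gamma}G_j\in\mathcal K$ with $F_0|_{y=0}=1$ and $F_j|_{y=0}=0$ for $j\ge1$.

\begin{lemma}\label{param}
Let $\gamma$ be admissible and not an integer. The full symbol of $P_\gamma$ is asymptotic to $d_\gamma\sum_jG_j(x,0,\xi)$. If the compactified metric depends smoothly on finitely many parameters, then so does $P_\gamma$, as a classical operator of order $2\gamma$.
\end{lemma}

\begin{proof}
Sum the $\varphi_j$ asymptotically and patch with a partition of unity. We obtain an operator $E$ such that $Ew=\rho^\alpha(F+\rho^{2\gamma}G)$ with $F|_M=w$ and $G|_M=S_0w$, where $S_0$ has the symbol $\sum_jG_j(x,0,\xi)$. The kernel of $LE$ lies in $\rho^{\alpha+2}(C^\infty+\rho^{2\gamma}C^\infty)(\bar X\times M)$. As $2\gamma\notin\mathbb N$, Borel's lemma allows us to correct $E$ by a kernel of the same class so that the kernel of $LE$ vanishes to infinite order at $\rho=0$.

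The exact solution with datum $w$ is $Ew-L^{-1}LEw$, and Green's formula gives
$$
2\gamma\int_M w'\,(S_0-S)w\,dv_{\hat h}=\int_X LEw\,\big(Ew'-L^{-1}LEw'\big)\,dv_{g^+}.
$$
The right side extends continuously to distributions $w,w'$, so $S_0-S$ is smoothing. Both asymptotic summations can be made smoothly in the parameters, and $L^{-1}$ depends smoothly on them as a bounded operator on $L^2$. This proves the second assertion.
\end{proof}

Smooth dependence is clear for integer $\gamma$, where $P_\gamma$ is local. The next lemma solves the model equation behind \eqref{rec} by perturbing Basset's integral for $K_\gamma$.

\begin{lemma}\label{model}
Let $2\gamma\notin\mathbb N$, and let $\varphi=F+y^{2\gamma}G$ be the formal power series in two real parameters $b,e$, with coefficients in $\mathcal K$, that solves
$$
\varphi''+\frac ay\varphi'=(1+by+ey^2)\varphi,\qquad F(0)=1.
$$
Then, modulo $b^3$, $be$ and $e^2$,
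$$
d_\gamma G(0)=1+c_1b+c_2b^2+c_3e,\qquad c_3=\tfrac23\gamma(1-\gamma^2).
$$
\end{lemma}

\begin{proof}
We drop the normalization and compute $d_\gamma G(0)/F(0)$, which equals $1$ when $b=e=0$. Put $N=2\gamma+1$ and $\varphi(y)=\int_\R \exp(ity)f(t)\,dt$. The equation, multiplied by $y$, is satisfied if
\be\label{feq}
(1+t^2)f'+Ntf=-ibf''+ef'''.
\ee
Let $t=\tan\theta$, $z=\cos^2\theta$ and $f_0=(1+t^2)^{-N/2}=z^{N/2}$. For $f=f_0g$ the left side of \eqref{feq} is $f_0\,\partial_\theta g$. Also
$$
V:=f_0''/f_0=N\big((N+1)z-(N+2)z^2\big).
$$
Hence \eqref{feq} holds to the required order with
$$
g=1-ibg_1-b^2\big(\tfrac12g_1^2+g_2\big)+eg_3,
$$
provided that
$$
\partial_\theta g_1=V,\qquad \partial_\theta g_2=z^{1-N}\partial_\theta(z^{N+1}V),\qquad \partial_\theta g_3=z^{1-N/2}\partial_\theta(z^{N/2}V).
$$
With $\beta=\frac18N(N-2)=\frac18(4\gamma^2-1)$ we take
\begin{gather*}
g_1=\beta\theta+Y,\qquad Y=\sin\theta\cos\theta\,\big(\beta-\tfrac14N(N+2)z\big),\\
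g_2=N(N+2)\big(\tfrac{N+1}3z^3-\tfrac{N+3}4z^4\big),\qquad
g_3=N(N+2)\big(\tfrac{N+1}4z^2-\tfrac{N+4}6z^3\big).
\end{gather*}
The coefficients of $f$ are classical symbols in $t$ of order $-N$, so those of $\varphi$ lie in $\mathcal K$. We have $F(0)=\int f\,dt$. The limits of $g$ at $t=\pm\infty$ are $g_\pm=1\mp\frac{i\pi}2\beta b-\frac{\pi^2}8\beta^2b^2$, and therefore
\begin{align*}
G(0)&=\Gamma(-2\gamma)\big(g_+\exp(-i\pi\gamma)+g_-\exp(i\pi\gamma)\big)\\
&=2\Gamma(-2\gamma)\cos\pi\gamma\,\big(1+c_1b-\tfrac{\pi^2}8\beta^2b^2\big).
\end{align*}
Let $\mathbb E$ denote the mean with respect to $f_0\,dt=\cos^{N-2}\theta\,d\theta$. The coefficients of $e$ and $b^2$ in $d_\gamma G(0)/F(0)$ are, respectively,
$$
-\mathbb Eg_3\qquad\text{and}\qquad
\tfrac12\beta^2\big(\mathbb E\theta^2-\tfrac{\pi^2}4\big)+\beta\,\mathbb E(\theta Y)+\tfrac12\mathbb EY^2+\mathbb Eg_2 .
$$
Integration by parts gives
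$$
\mathbb Ez^{j+1}=\frac{N-1+2j}{N+2j}\,\mathbb Ez^j,\qquad
\mathbb E(\theta\sin\theta\cos\theta\,z^j)=\frac{\mathbb Ez^{j+1}}{N+2j}.
$$
It follows that $\mathbb Eg_3=\frac1{12}(N^2-1)(N-3)=-c_3$, and that
\begin{align*}
\beta\,\mathbb E(\theta Y)&=\tfrac{(N-2)^2(N-1)}{64}-\tfrac{N(N-2)(N^2-1)}{32(N+2)},\\
\tfrac12\mathbb EY^2&=\tfrac{N(N-2)^2(N-1)}{128(N+2)}-\tfrac{N(N-2)(N^2-1)}{32(N+4)}+\tfrac{N(N+2)(N+3)(N^2-1)}{32(N+4)(N+6)},\\
\mathbb Eg_2&=\tfrac{(N^2-1)(N+3)}{N+4}\Big(\tfrac{N+1}3-\tfrac{(N+3)(N+5)}{4(N+6)}\Big).
\end{align*}
In the sum of these three expressions the poles at $N=-2,-4,-6$ cancel, and what remains is $\gamma(116\gamma^2-89)/192$. Finally, Cauchy's beta integral
$$
\mathbb E\exp(iv\theta)=\frac{\Gamma(N/2)^2}{\Gamma(\frac{N+v}2)\Gamma(\frac{N-v}2)}
$$
gives $\mathbb E\theta^2=\frac12\sum_{j\ge0}(j+\frac N2)^{-2}=\frac{\pi^2}4-\frac12\omega(\gamma)$. So the coefficient of $b^2$ is $c_2$.
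\end{proof}

As a check, \eqref{c12} gives $c_2=0,0,-\frac{64}9$ for $\gamma=1,2,3$. The same values come from the Taylor recursion for $F$ in those orders.

We write $\mathcal O_m$ for any function $r(x,\xi)$ such that, for all multi-indices $\nu$,
$$
|\partial_\xi^\nu r(x,\xi)|\le C_\nu|\xi|^{2\gamma-|\nu|}\min\{1,|x|+|\xi|^{-1}\}^m\qquad\text{for }|\xi|\ge1 .
$$
A bar denotes the rotational average, $\bar r(x,\xi)=\int_{O(n)}r(Qx,Q\xi)\,dQ$.

\begin{prop}\label{symbol}
Let $\gamma$ be admissible and suppose that $Ric[\hat h](p)=0$. In normal coordinates at $p$, the symbol $\mathfrak p$ of $P_\gamma$ satisfies
$$
\mathfrak p=|\xi|^{2\gamma}+\mathfrak p_1(\xi)+\mathcal O_2,\qquad
\bar{\mathfrak p}=|\xi|^{2\gamma}+q\,|\xi|^{2\gamma-2}+\mathcal O_3,
$$
where $\mathfrak p_1(\xi)=-2c_1\II(\xi,\xi)|\xi|^{2\gamma-3}$ and
\be\label{q}
q=-\gamma A\big(\sigma+|\II|^2\big)+\Big(\frac{4\gamma(1-\gamma^2)}{3n}+\frac{8c_2}{n(n+2)}\Big)|\II|^2 .
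\ee
Here $\sigma$ and $\II$ are evaluated at $p$, and $A$ is given by \eqref{AB}.
\end{prop}

\begin{proof}
By continuity in $\gamma$ of the homogeneous terms of $\mathfrak p$, we may assume that $2\gamma\notin\mathbb N$. Modulo $\mathcal O_3$, only the derivatives $\partial_x^\nu\varphi_j|_{x=0}$ with $j+|\nu|\le2$ matter. Since $\hat h=\delta+O(|x|^2)$, both $\partial_x\varphi_0$ and $\mathcal T_0\varphi_0$ vanish at $x=0$. By \eqref{rec}, the values at $x=0$ of
$$
\partial_x^2\varphi_0,\quad \partial_x\varphi_1,\quad \mathcal T_0\varphi_1,\quad \mathcal T_1\varphi_0,\quad \Delta_{\hat h}\varphi_0
$$
are linear $O(n)$-equivariant functions of $\nabla\II(p)$ and of the curvature tensor of $\hat h$ at $p$. Both tensors have rotational average zero, the first because its rank is odd and the second because $R[\hat h](p)=0$. So these terms contribute a symbol $\ell=\mathcal O_2$ with $\bar\ell=0$.

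What is left of \eqref{rec} is the expansion of the equation
$$
\varphi''+\tfrac ay\varphi'=\big(|\xi|^2-(n-2)\tau_2+by+ey^2\big)\varphi .
$$
Lemma \ref{model} and scaling in $y$ give
$$
\mathfrak p=|\xi|^{2\gamma}\Big(1+\frac{c_1b}{|\xi|^3}+\frac{c_2b^2}{|\xi|^6}+\frac{c_3e}{|\xi|^4}-\frac{\gamma(n-2)\tau_2}{|\xi|^2}\Big)+\ell+\mathcal O_3,
$$
with $b,e,\tau_2$ taken at $x=0$. Here $b=-2\II(\xi,\xi)$, and $e$ is a quadratic form with trace $2|\II|^2-2\tau_2$. The means of $b$, $b^2$ and $e$ over $|\xi|=1$ are
$$
0,\qquad \frac{8|\II|^2}{n(n+2)},\qquad \frac2n\big(|\II|^2-\tau_2\big).
$$
Substituting $\tau_2=(\sigma+|\II|^2)/(4(n-1))$ from \eqref{sigma}, we obtain \eqref{q}.
\end{proof}

\section{Sobolev inequalities and the $\gamma$-Yamabe problem}

Let $D=-i\partial$ on $\R^n$. We denote by $\|v\|=\||D|^\gamma v\|_{L^2}$ the norm of $\dot H^\gamma(\R^n)$ and by $\|\cdot\|_*$ the dual norm. Put $\Lambda_0=\Lambda_\gamma(S^n,[g_c])$, let $U=c(1+|x|^2)^{-\alpha}>0$ have norm one in $L^{2^*}$, and set $v_\mu=\mu^{-\alpha}v(\cdot/\mu)$ for any function $v$. By Lieb's theorem \cite{Lieb}, the deficit
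$$
\mathcal D(v)=\|v\|^2-\Lambda_0\|v\|^2_{L^{2^*}}
$$
is nonnegative, and it vanishes exactly on the set $\mathcal M$ of multiples of translates of the $U_\mu$.

\begin{lemma}[Chen, Frank and Weth \cite{CFW}]\label{stab}
For $0<\gamma<\frac n2$ there is $c>0$ such that $\mathcal D(v)\ge c\,\mathrm{dist}(v,\mathcal M)^2$. Moreover $\mathcal D(U+\phi)=\mathcal L(\phi)+o(\|\phi\|^2)$, where $\mathcal L$ is a nonnegative quadratic form that vanishes on $T_U\mathcal M$ and satisfies
$$
\tfrac{4\gamma}{n+2+2\gamma}\|\phi\|^2\le\mathcal L(\phi)\le\|\phi\|^2\qquad\text{for }\phi\perp T_U\mathcal M .
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $\Lambda=\Lambda_\gamma(M,[\hat h])$. By heat kernel regularization, the infimum \eqref{Lambda} may be taken over all nonzero $w\ge0$ in $H^\gamma(M)$. G{\aa}rding's inequality shows that $\Lambda>-\infty$, and that a minimizing sequence with $\|w_j\|_{L^{2^*}}=1$ is bounded in $H^\gamma$. Pass to a subsequence with $w_j\rightharpoonup w\ge0$, and set $v_j=w_j-w$.

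Take a partition of unity $\sum\chi_i^2=1$ subordinate to small normal charts. Commutators and lower order terms contribute $o(1)$ on $v_j$, because $v_j\rightharpoonup0$. Applying the Sobolev inequality to each $\chi_iv_j$, and then refining the partition, we get
$$
\la P_\gamma v_j,v_j\ra\ge\Lambda_0\|v_j\|_{L^{2^*}}^2-o(1).
$$
With $m=\int w^{2^*}$, the Brezis--Lieb lemma now yields $\Lambda\ge\Lambda m^{2/2^*}+\Lambda_0(1-m)^{2/2^*}$. If $\Lambda<\Lambda_0$, this forces $m=1$, so $w$ is a minimizer.

Suppose next that $P_\gamma$ and its Green's function are positive. Then $\Lambda>0$, and nonnegative variations give $P_\gamma w\ge\Lambda w^{2^*-1}$. So $P_\gamma w$ is a nonzero nonnegative measure. The Green's function tends to $+\infty$ on the diagonal, hence has a positive lower bound, and so does $w$. Variations of both signs are then allowed, and $w=\Lambda P_\gamma^{-1}(w^{2^*-1})$. The kernel of $P_\gamma^{-1}$ is $O(\mathrm{dist}^{2\gamma-n})$, so the regularity theorem for critical integral inequalities \cite{Li} shows that $w$ is bounded. Elliptic regularity makes it smooth.
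\end{proof}

\begin{remark}
The positivity hypothesis holds on hyperbolic space. By Lemma \ref{param} it is an open condition in smooth families of metrics, since $\mathrm{dist}^{n-2\gamma}$ times the Green's function varies continuously in the uniform norm. It is therefore satisfied by non-umbilic metrics in every admissible order.
\end{remark}

\section{A sufficient condition}

We first estimate the action of a pseudo-differential operator on a bubble, and then return to the manifold.

\subsection{Preliminary estimates on $\R^n$}

The unitary Fourier transform of $U$ is a multiple of $|\xi|^{-\gamma}K_\gamma(|\xi|)$. Hence, for all $\nu$ and $l$,
\be\label{Uhat}
|\partial^\nu\widehat{U_\mu}(\xi)|\le C\mu^\alpha|\xi|^{-2\gamma-|\nu|}(1+\mu|\xi|)^{-l}.
\ee
For $0<\mu\le1$ let
$$
I(\mu)=\int_{|\xi|\ge1}|\xi|^{2\gamma-2}|\widehat{U_\mu}|^2d\xi=\mu^2\int_{|\xi|\ge\mu}|\xi|^{2\gamma-2}|\widehat U|^2d\xi .
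$$
There is a constant $I_0>0$ such that
\be\label{I}
I(\mu)=\begin{cases}I_0\mu^2+O(\mu^{2\alpha})&\text{if }\alpha>1,\\ I_0\mu^2\log(1/\mu)+O(\mu^2)&\text{if }\alpha=1,\\ O(\mu^{2\alpha})&\text{if }\alpha<1.\end{cases}
\ee

\begin{lemma}\label{bubble}
Let $T$ be a classical operator of order $2\gamma$ on $\R^n$ with compactly supported kernel and symbol $\mathfrak t$, and let $t_0,t_2$ be constants.
\begin{enumerate}
\item If $\bar{\mathfrak t}=t_0|\xi|^{2\gamma}+t_2|\xi|^{2\gamma-2}+\mathcal O_3$, then
$$
\la TU_\mu,U_\mu\ra=t_0\|U\|^2+t_2I(\mu)+O(\mu^{2\alpha}+\mu^{9/4}).
$$
\item If $\mathfrak t=t_0|\xi|^{2\gamma}+\mathfrak t_1(\xi)+\mathcal O_2$ with $\mathfrak t_1$ homogeneous of degree $2\gamma-1$, then
$$
\big\|TU_\mu-t_0|D|^{2\gamma}U_\mu-\mathfrak t_1(D)1_{\{|D|\ge1\}}U_\mu\big\|_*=O(\mu^\alpha+\mu^{3/2}).
$$
\end{enumerate}
The estimates are uniform for bounded families of operators with kernels supported in a fixed compact set.
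\end{lemma}

\begin{proof}
Let $r=\mathcal O_m$, $0<m<n$, vanish for $|\xi|\le1$. By \eqref{Uhat} and integration by parts, the dyadic piece of $r(x,D)U_\mu$ at frequency $R\ge1$ is bounded by
$$
C\mu^\alpha R^{n-m}(1+R|x|)^{-l}(1+R\mu)^{-l}
$$
for every $l$. Summing over $R$ we get
\be\label{ptw}
|r(x,D)U_\mu(x)|\le C\mu^\alpha(\mu+|x|)^{m-n}(1+|x|)^{-2n}.
\ee

Now cut off the frequencies $|\xi|\le2$ smoothly. By \eqref{Uhat}, their contribution to $TU_\mu$ is $O(\mu^\alpha)$ in $L^\infty$, with compact support. Their contribution to each Fourier multiplier term is $O(\mu^{2\alpha})$ in part 1, and $O(\mu^\alpha)$ in the dual norm in part 2. As $U_\mu\le C\mu^\alpha(\mu+|x|)^{-2\alpha}$ and $2\alpha<n$, all these are acceptable errors.

In part 1 we may replace $\mathfrak t$ by $\bar{\mathfrak t}$, since $U_\mu$ is radial. Use \eqref{ptw} with $m=\frac52$ and integrate against $U_\mu$. The result is $O(\mu^{2\alpha}+\mu^{5/2}\log\frac2\mu)$. In part 2 use \eqref{ptw} with $m=2$. The norm of its right side in $L^{2n/(n+2\gamma)}$, which controls $\|\cdot\|_*$, is $O(\mu^\alpha+\mu^2\log\frac2\mu)$.
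\end{proof}

Let $\alpha>1$. For a trace-free symmetric matrix $Q$ put $\Xi_Q=Q(D,D)|D|^{2\gamma-3}U$. Then
$$
\|\Xi_Q\|_*^2=\frac{2|Q|^2I_0}{n(n+2)}.
$$
The angular dependence of $\Xi_Q$ is a spherical harmonic of degree two, so $\Xi_Q$ annihilates $T_U\mathcal M$. We define $\Theta$ by
\be\label{Theta}
\inf_{\phi\in\dot H^\gamma}\big(\mathcal L(\phi)+2\la\Xi_Q,\phi\ra\big)=-\Theta\,\|\Xi_Q\|_*^2 .
\ee
The left side is an $O(n)$-invariant quadratic form in $Q$, so $\Theta$ does not depend on $Q$. Lemma \ref{stab} gives $1\le\Theta\le\frac{n+2+2\gamma}{4\gamma}$. For $\Xi=\mathfrak p_1(D)U$, that is, for $Q=-2c_1\II$, formulas \eqref{AB} and \eqref{q} combine to
\be\label{key}
qI_0-\Theta\|\Xi\|_*^2=-\gamma AI_0\big(\sigma+\kappa|\II|^2\big).
\ee
Note that $A\ge\frac16$ whenever $2\gamma\le n-2$.

\subsection{Proof of Theorem \ref{thm2}}

Let \eqref{threshold} hold at $p$. Choose $\hat h$ with $Ric[\hat h](p)=0$, and use normal coordinates at $p$, so that $\det\hat h=1+O(|x|^3)$. Let $\chi\ge0$ be a cutoff function in this chart, equal to $1$ near $0$. By Proposition \ref{symbol}, Lemma \ref{bubble} applies to $T=\chi(\det\hat h)^{1/2}P_\gamma\chi$, with $t_0=1$, $\mathfrak t_1=\mathfrak p_1$ and $t_2=q$. In particular the test functions $\chi U_\mu$ show that $\Lambda_\gamma(M,[\hat h])\le\Lambda_0$ for every admissible $\gamma$, with no curvature condition.

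\medskip
\noindent\emph{Step 1: The case $\gamma<\frac n2-1$.}
Here $\alpha>1$. Fix $\phi\in C_c^\infty(\R^n)$ and let $w=\chi(U_\mu+\mu\phi_\mu)$, which is nonnegative for small $\mu$. Since $\int\min\{1,|x|^3\}U_\mu^{2^*}dx=o(\mu^2)$,
$$
\|w\|^2_{L^{2^*}(M)}=\|U+\mu\phi\|^2_{L^{2^*}(\R^n)}+o(\mu^2).
$$
By \eqref{Uhat}, removing $1_{\{|D|\ge1\}}$ from Lemma \ref{bubble} costs only $O(\mu^\alpha)$ when $\alpha>1$. Hence
\begin{align*}
\la TU_\mu,U_\mu\ra&=\|U\|^2+qI_0\mu^2+o(\mu^2),\\
\la TU_\mu,\phi_\mu\ra&=\la|D|^{2\gamma}U,\phi\ra+\mu\la\Xi,\phi\ra+o(\mu).
\end{align*}
Also $\la T\phi_\mu,\phi_\mu\ra\to\|\phi\|^2$, by rescaling and dominated convergence. As $T$ is symmetric, we conclude that
$$
\int_MwP_\gamma w\,dv_{\hat h}-\Lambda_0\|w\|_{L^{2^*}}^2=\mu^2\big(qI_0+2\la\Xi,\phi\ra+\mathcal L(\phi)\big)+o(\mu^2).
$$
By \eqref{Theta}, \eqref{key} and the density of $C_c^\infty$, we can choose $\phi$ so that the bracket is negative. This proves \eqref{strict}.

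\medskip
\noindent\emph{Step 2: The case $\gamma=\frac n2-1$.}
Now $\gamma$ is an integer, since it is admissible. Thus $c_1=0$ and $q=-\gamma A(\sigma+\kappa|\II|^2)<0$. For $w=\chi U_\mu$, Lemma \ref{bubble} and \eqref{I} give
$$
\int_MwP_\gamma w\,dv_{\hat h}-\Lambda_0\|w\|_{L^{2^*}}^2=qI_0\mu^2\log(1/\mu)+O(\mu^2),
$$
which is negative for small $\mu$.

\medskip
\noindent\emph{Step 3: The size of $\kappa$.}
The function $\omega$ is increasing and $\omega(1)=4$. For $\gamma=1$ we get $c_1=c_2=0$, so $\kappa=1$. For $\gamma>1$,
\begin{align*}
192c_2&\le\gamma(116\gamma^2-89)-3(4\gamma^2-1)^2\\
&=(\gamma-1)(3+92\gamma+68\gamma^2-48\gamma^3)\le96\gamma(\gamma^2-1).
\end{align*}
Hence $B\le\frac4n(\gamma^2-1)\big(\frac1{n+2}-\frac13\big)<0$, and $\kappa>1$.

Let $\gamma<1$. The first term of the series for $\omega$ gives
\be\label{omega}
\omega(\gamma)\ge\frac{16\gamma(1+\gamma)}{(1+2\gamma)^2}.
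\ee
Therefore $192\big(\gamma^2-\frac12-\frac{c_2}\gamma\big)\ge5-36\gamma+76\gamma^2+48\gamma^3>0$. If $n\ge4$, it follows that
$$
B<\frac{4(1-\gamma^2)}{3n}+\frac{8\gamma^2-4}{n(n+2)}\le\frac{4(n-1)}{3n(n+2)}\le\frac16\le A .
$$
If $n=3$, then $\gamma<\frac12$ and
$$
A-B=\frac{1-4\gamma^2}{480\gamma}\Big[(1-4\gamma^2)\big(\omega(\gamma)+\Theta\pi^2\tan^2\pi\gamma\big)-8\gamma\Big].
$$
The bracket is positive for $\gamma\le\frac18$ by \eqref{omega}. It is positive for $\gamma>\frac18$ because $\Theta\ge1$ and $\pi\tan\pi\gamma\ge8\gamma/(1-4\gamma^2)$. So $\kappa>0$ in all cases. Finally, the bound $\kappa\le1$ for $\gamma<1$ follows from Step 1 and case 3 of Theorem \ref{thm3}, whose proof below does not use it. \qed

\section{Sharpness of the condition}

In this section we prove Theorem \ref{thm3}. All the examples come from one family of metrics.

\subsection{A deformation of hyperbolic space}

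There is a divergence-free vector field $Z$ on $S^n$ such that $\II_0=\frac12\mathcal L_Zg_c$ vanishes nowhere. To see this, let $\mathcal E$ be the finite-dimensional space spanned by the $O(n+1)$-orbit of $x_3(x_1\partial_2-x_2\partial_1)$. By irreducibility, for each $p$ the map $Z\mapsto\mathcal L_Zg_c(p)$ sends $\mathcal E$ onto the trace-free symmetric tensors at $p$. These form a space of dimension $\frac12n(n+1)-1>n$, so almost every $Z\in\mathcal E$ will do.

Let $\Psi_t$ be the flow of $Z$, and let $r$ be the hyperbolic distance to the center of the ball. Put $\rho=2e^{-r}$, and choose a smooth function $\eta(r)$ that vanishes for small $r$ and equals $\rho$ for large $r$. We define
\be\label{family}
g_{\eps,\delta}=e^{2\delta f}\Big(dr^2+\sinh^2r\;e^{\eps^2\eta^2\zeta}\,\Psi_{\eps\eta}^*g_c\Big),\qquad
\zeta=\frac{(1-k)|\II_0|^2}{2n(n-1)},
\ee
where $f=-(\cosh r)^{-n}$. When $\gamma\ge2$ is an integer we take $f=-(\cosh r)^{-2\gamma}$ instead. In both cases $f=O(\rho^3)$. Since $\Psi_t$ preserves volume, \eqref{sigma} shows that $g_{\eps,\delta}$ has conformal infinity $[g_c]$ and
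$$
H=0,\qquad \II=\eps\II_0,\qquad \sigma=-k|\II|^2 .
$$
For small $\eps$ and $\delta$ we also have $\lambda_1(-\Delta_{g_{\eps,\delta}})>\lambda$.

The factor $e^{2\delta f}$ acts as a potential. Let $\Omega=e^{(n-1)\delta f/2}$, and let $L$ and $\Delta$ refer to $g_{\eps,0}$. Then $u$ solves the scattering equation of $g_{\eps,\delta}$ if and only if
\be\label{pot}
(L+W_\delta)(\Omega u)=0,\qquad W_\delta=\frac{\Delta\Omega}\Omega+\lambda(1-e^{2\delta f}).
\ee
On radial functions $\Delta$ agrees with the hyperbolic Laplacian. For $f=-(\cosh r)^{-n}$ we have $\Delta f=n(n+1)(\cosh r)^{-n-2}>0$. So in this case $W_\delta>0$ for $\delta>0$, and $\dot W=\partial_\delta W_\delta|_{\delta=0}>0$.

\subsection{Proof of Theorem \ref{thm3}}

\noindent\emph{Step 1: Case 3.}
Here $\zeta=0$, and we take $\eps\ne0$ and $\delta>0$ small. Let $P^0$ be the operator of hyperbolic space and $P$ that of $g_{\eps,\delta}$. Both are defined also for $\gamma=\frac12$, because $H=0$. Let $\Phi(r)\sim\rho^\alpha$ be the positive radial solution of the scattering equation on hyperbolic space. It also solves $L\Phi=0$.

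Given a smooth $w>0$ on $S^n$, write the solution of \eqref{pot} with datum $w$ as $\Omega u=\Phi v$. Then $\mathrm{div}(\Phi^2\nabla v)=W_\delta\Phi^2v$. Since $\gamma<1$ and $H=0$, integration by parts gives
$$
\la Pw,w\ra=d^*_\gamma\int\Phi^2\big(|\nabla v|^2+W_\delta v^2\big)dv_{g_{\eps,0}}+P^0(1)\int_{S^n}w^2\,dv_{g_c},
$$
with $d_\gamma^*=-d_\gamma/(2\gamma)>0$. Let $v^*(r,\cdot)$ be the symmetric decreasing rearrangement of $v(r,\cdot)$ on $(S^n,g_c)$ about a fixed pole. It is also the rearrangement of $v(r,\cdot)\circ\Psi_{\eps\eta}^{-1}$. By the P\'olya--Szeg\H o inequality on the sphere, and because rearrangement is a contraction in $L^2$ (see \cite{Ba}), we have for almost every $r$
$$
\int_{S^n}|\nabla v|^2_{\Psi^*_{\eps\eta}g_c}\ge\int_{S^n}|\nabla v^*|^2_{g_c},\qquad
\int_{S^n}(\partial_rv)^2\ge\int_{S^n}(\partial_rv^*)^2 .
$$
The Dirichlet principle on hyperbolic space \cite[Proposition 2.2]{GQ} and $W_\delta>0$ now give
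$$
\la Pw,w\ra>\la P^0w^*,w^*\ra\ge\Lambda_0\|w\|^2_{L^{2^*}}.
$$
Since the infimum is at most $\Lambda_0$, this proves case 3.

\medskip
\noindent\emph{Step 2: Expansion of the operator in cases 1 and 2.}
If $\gamma=1$, then $k>1$ and the result follows from \eqref{P1}. So let $\gamma\ne1$. We take $\delta=\pm K\eps^2$, where $K$ is large and $0<\eps\le\eps(K)$. By Lemma \ref{param}, the operator of $g_{\eps,\delta}$ is $P^0+T$ with
$$
T=\eps T_1+\eps^2(T_2+KT_3)+\eps^3T_\eps'.
$$
Here $T_1,T_2,T_3$ do not depend on $K$, and for fixed $K$ the $T'_\eps$ form a bounded family of classical operators of order $2\gamma$.

The operator $\pm T_3$ is the derivative in $\delta$ at $\eps=\delta=0$, and it commutes with rotations. If $\gamma$ is not an integer, then \eqref{pot} and Green's formula give
$$
\pm\la T_3w,w\ra=d^*_\gamma\int\dot Wu_w^2\,dv_{g_{0,0}},
$$
where $u_w$ is the hyperbolic solution with datum $w$. The integral converges because $\dot W=O(\rho^n)$ and $n>2\gamma$. If $\gamma\ge2$ is an integer, then $\dot W\sim\big((n-1)\gamma(n-2\gamma)+2\lambda\big)\rho^{2\gamma}$, so $T_3$ is a nonzero multiple of the identity. In either case we can choose the sign of $\delta$ so that
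\be\label{T3}
\la T_3w,w\ra\ge c\Big(\int_{S^n}w\Big)^2\qquad\text{for all }w.
\ee

Stereographic projection identifies $H^\gamma(S^n)$, normed by $P^0$, with $\dot H^\gamma(\R^n)$. Each normalized positive extremal $\mathcal U$ on $S^n$ becomes $U_\mu$, with $0<\mu\le1$, in stereographic coordinates centered at a suitable point $p$. We claim that
\be\label{T1}
\la T_1\mathcal U,\mathcal U\ra=0 .
\ee
Indeed, the left side is linear in $Z$ and does not change when $Z$ is averaged over the stabilizer $O(n)$ of $p$. The average is a smooth invariant divergence-free field, so it vanishes.

Now use a representative of $[g_c]$ that is Euclidean for $|x|<2$, the same for all $p$ up to rotation, and a cutoff $\chi$ supported there and equal to $1$ for $|x|\le1$. Away from $p$ we have $\mathcal U=O(\mu^\alpha)$ with all derivatives, and $\int\mathcal U$ is comparable to $\mu^\alpha$. Hence replacing $T_j$ by $\chi T_j\chi$ changes $T_j\mathcal U$ by $O(\mu^\alpha)$ in $L^\infty$, and likewise for $T_\eps'$. So Lemma \ref{bubble} applies uniformly in $p$.

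By Proposition \ref{symbol}, the symbol of $T$ is $\eps\mathfrak p_1+\mathcal O_2$ and its average is $\eps^2q|\xi|^{2\gamma-2}+\mathcal O_3$, where $\mathfrak p_1$ and $q$ are computed for $\eps=1$. Comparing powers of $\eps$ gives the corresponding terms for $T_1,T_2,T_3$ and $T_\eps'$. With \eqref{T3} and \eqref{T1} we obtain
\begin{gather}
\la T\mathcal U,\mathcal U\ra\ge\eps^2\big(qI(\mu)+(cK-C)\mu^{2\alpha}-C\mu^{9/4}\big),\label{est1}\\
\big\|T\mathcal U-\eps\,\mathfrak p_1(D)1_{\{|D|\ge1\}}U_\mu\big\|_*\le C\eps(\mu^\alpha+\mu^{3/2}).\label{est2}
\end{gather}
If $\eps(K)$ is small enough, the constants $c,C>0$ are independent of $K$, $p$ and $\mu$.

\medskip
\noindent\emph{Step 3: Completion of the proof.}
It suffices to show that
$$
\mathcal D_\eps(w):=\mathcal D(w)+\la Tw,w\ra>0\qquad\text{for all }w\ne0 .
$$
Suppose that this fails for some $w$. Since $|\la Tw,w\ra|\le C\eps\|w\|^2$, Lemma \ref{stab} shows that $w$ is close to $\mathcal M$. Taking a nearest point and multiplying by a constant, we may write $w=\mathcal U+\phi$ with $\phi\perp T_{\mathcal U}\mathcal M$ and $\|\phi\|^2\le C\eps$. Let $\mathcal L$ now denote the second variation at $\mathcal U$. For fixed $\vartheta\in(0,1)$ and small $\eps$,
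\be\label{low}
\mathcal D_\eps(w)\ge\big(1-\tfrac\vartheta2\big)\mathcal L(\phi)+2\la T\mathcal U,\phi\ra+\la T\mathcal U,\mathcal U\ra .
\ee

In case 2 we have $\alpha<1$. Then \eqref{I} and \eqref{est2} give $\|T\mathcal U\|_*\le C\eps\mu^\alpha$. Since $\mathcal L(\phi)\ge c\|\phi\|^2$, inequalities \eqref{est1} and \eqref{low} yield $\mathcal D_\eps(w)\ge\eps^2(cK-C)\mu^{2\alpha}$. For large $K$ this is a contradiction.

In case 1 we have $\alpha>1$. We use $(1-\vartheta)\mathcal L(\phi)$ and \eqref{Theta} on the main term $\eps\mathfrak p_1(D)U_\mu$ of $T\mathcal U$, and $\frac\vartheta2\mathcal L(\phi)$ on the error. This gives
$$
\eps^{-2}\mathcal D_\eps(w)\ge\Big(qI_0-\frac{\Theta\|\Xi\|_*^2}{1-\vartheta}\Big)\mu^2-C_\vartheta\mu^{9/4}+(cK-C_\vartheta)\mu^{2\alpha}.
$$
By \eqref{key}, $qI_0-\Theta\|\Xi\|_*^2=\gamma AI_0(k-\kappa)|\II_0(p)|^2$, which has a positive lower bound on $S^n$. Fix $\vartheta$ so small that the coefficient of $\mu^2$ still has a positive lower bound. Then the sum of the first two terms is positive for $\mu\le\mu_0$, with $\mu_0$ independent of $K$. For large $K$ the last term is positive, and it dominates the others on $[\mu_0,1]$. So $\mathcal D_\eps(w)>0$, which is again a contradiction. \qed

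\end{document}
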